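\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{\Large\bfseries Frankl's expanded triangle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An expanded triangle consists of the pairwise unions of three disjoint
$k$-element sets. Frankl conjectured that, among families of
$2k$-element subsets of an $n$-element set with no expanded triangle,
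the maximum size is attained by the sets that meet some fixed set in an
odd number of points. This was known for $3k\le n<4k$ and for $n$
sufficiently large in terms of $k$. We determine the maximum size and
all extremal families for every $k\ge2$ and every $n\ge4k$. The
conjecture holds if $k$ is odd or $n\ge14k$. For every even $k$ it fails
for some $n$, and the error is exactly one set.
\end{abstract}

\noindent\hspace*{1.5em}\textbf{AMS Classification:} 05D05; 05C65; 05C50\\
\hspace*{1.5em}\textbf{Keywords:} Expanded triangle; Hypergraph Tur\'an
problem; Johnson scheme; Linearity testing.

\section{Introduction}\label{sec:intro}

Let $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}{r}$ be the collection of
its $r$-element subsets. An \textit{expanded triangle} is a triple
\[
 S_1\cup S_2,\qquad S_1\cup S_3,\qquad S_2\cup S_3,
\]
where $S_1,S_2,S_3$ are pairwise disjoint $k$-element sets.
Equivalently, it is a triple of $2k$-element sets $A,B,C$ with
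$A\triangle B\triangle C=\emptyset$. We call it simply a
\textit{triangle}, and we write $\ex(n,k)$ for the maximum size of a
triangle-free family $\F\subseteq\binom{[n]}{2k}$. For $k=1$, Mantel's
theorem gives $\ex(n,1)=\lfloor n^2/4\rfloor$, attained by a complete
bipartite graph.

The bipartite construction extends to every $k$. For $X\subseteq[n]$,
put
\[
 \cO_X=\Big\{A\in\binom{[n]}{2k}:|A\cap X|\text{ is odd}\Big\},
 \qquad B(n,k)=\max_{X\subseteq[n]}|\cO_X|.
\]
A triangle covers each of its points twice, so an even number of its
members lie in $\cO_X$. Hence, $\cO_X$ is triangle-free. A random choice
of $X$ shows that $B(n,k)\ge\frac12\binom n{2k}$. Frankl~\cite{Frankl}
proved that $\ex(n,k)=(\frac12+o(1))\binom n{2k}$ for fixed $k$, and
conjectured that this construction is optimal. There are no triangles
when $n<3k$, so we state the conjecture as follows.

\begin{conjecture}[Frankl~\cite{Frankl}; see also~\cite{KS}]
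\label{conj}
If $k\ge1$ and $n\ge3k$, then $\ex(n,k)=B(n,k)$.
\end{conjecture}

Keevash and Sudakov~\cite{KS} used the stability method to prove
Conjecture~\ref{conj} for $n\ge n_0(k)$. At the other end, Filmus,
Golubev and Lifshitz~\cite{FGL} used their high-dimensional Hoffman
bound to show that $\ex(n,k)=\binom{n-1}{2k-1}$ for $3k\le n\le4k-1$.
This is the range in which one can take $|X|=1$. To our knowledge, the
range between these two results has remained open. There the best size
of $X$ changes with $n$, and $B(n,k)/\binom n{2k}-\frac12$ can be
exponentially small in $k$.

We solve the problem for all $n\ge4k$. The construction needs one
correction. Put
\[
 \cE_X=
 \begin{cases}
  \{X,[n]\setminus X\}\cap\binom{[n]}{2k},&k\text{ even},\\
  \emptyset,&k\text{ odd}.
 \end{cases}
\]
If a triangle contains $Z\in\cE_X$, then its other members meet $Z$ in
exactly $k$ points, so they lie in neither $\cO_X$ nor $\cE_X$. Thus,
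$\cO_X\cup\cE_X$ is triangle-free.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $n\ge4k$. Then
\[
 \ex(n,k)=\max_{X\subseteq[n]}\bigl(|\cO_X|+|\cE_X|\bigr).
\]
Every triangle-free family of this size equals $\cO_X\cup\cE_X$ for some
$X\subseteq[n]$.
\end{theorem}

Together with~\cite{FGL} and Mantel's theorem, this determines
$\ex(n,k)$ for all $n$ and $k$. It also decides
Conjecture~\ref{conj}.

\begin{corollary}\label{cor}
Let $k\ge2$ and $n\ge4k$. Then $B(n,k)\le\ex(n,k)\le B(n,k)+1$, and
$\ex(n,k)=B(n,k)$ if $k$ is odd or $n\ge14k$. For every even $k$, there
is an $n$ with $\ex(n,k)=B(n,k)+1$.
\end{corollary}

For example, when $n=13$ and $k=2$, the sizes of $\cO_X$ for
$|X|=1,\ldots,6$ are $220$, $330$, $370$, $372$, $360$ and $350$. Hence,
$B(13,2)=372$, while $\ex(13,2)=373$.

Our starting point is the method by which Wu and Feng~\cite{WF} proved
the simplex-cluster conjecture for small ground sets. They count
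adjacent pairs of members in two ways: the forbidden configuration
bounds the part of the family in each neighborhood, and the least
eigenvalue bounds the total from below. For triangles, this comparison
already appears in~\cite{FGL}. It is usually not tight when $n>4k$, so
we use it twice. Applied to an extremal family $\F$, it shows that few
triangles have an odd number of members in $\F$. An induction on $n$
then places $\F$ close to some $\cO_X$. Applied to the sets on which
$\F$ and $\cO_X$ differ, the comparison gives the exact result.

The middle step is a linearity test in the sense of Blum, Luby and
Rubinfeld~\cite{BLR}. Such tests on uniform families were analyzed by
David, Dinur, Goldenberg, Kindler and Shinkar~\cite{DDGKS}, and on the
middle layer by Kalai, Lifshitz, Minzer and Ziegler~\cite{KLMZ}. We need
explicit constants for every $n\ge4k$, and we prove this version
directly.

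Section~\ref{sec:spectral} contains the spectral estimates.
Section~\ref{sec:stability} shows that an extremal family is close to
some $\cO_X$. Section~\ref{sec:completion} proves
Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\section{Spectral estimates}\label{sec:spectral}

From now on, $k\ge2$ and $n\ge4k$. Put
\[
 \Omega=\binom{[n]}{2k},\qquad N=n-2k,\qquad p=\frac{2k}n,\qquad
 q=1-p,\qquad \rho=\frac kN=\frac p{2q},
\]
and write $(a)_j=a(a-1)\cdots(a-j+1)$. The density of
$\U\subseteq\Omega$ is $\mu(\U)=|\U|/|\Omega|$. Inner products and norms
are taken with respect to $\mu$. Two sets $A,B\in\Omega$ are
\textit{adjacent} if $|A\cap B|=k$. They then lie in exactly one
triangle, whose third member is $A\triangle B$. For a function $f$ on
$\Omega$, let $Tf(A)$ be the average of $f$ over the neighbors of $A$.

The operator $T$ acts as a scalar $\lambda_j$ on each of the orthogonal
eigenspaces $V_0,\ldots,V_{2k}$ of the Johnson scheme. Here $V_0$
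consists of the constants, and $V_1$ of the functions
$A\mapsto\sum_{i\in A}a_i$ with $\sum_{i=1}^na_i=0$. The standard formula
for the eigenvalues~\cite[Chapter~6]{GM} reads
\begin{equation}\label{eq:eigen}
 \lambda_j=\sum_{h=0}^j(-1)^h\omega(j,h)P_h,\qquad
 \omega(j,h)=\frac{\binom{2k-j}{k-h}}{\binom{2k}k},\qquad
 P_h=\frac{\binom jh\binom{N-j}{k-h}}{\binom Nk}.
\end{equation}
For fixed $j$, the numbers $P_h$ form a hypergeometric distribution with
mean $j\rho$. In particular, $\lambda_0=1$ and
$\lambda_1=\frac12-\rho=\frac{1-2p}{2q}\ge0$.

\begin{lemma}\label{lem:eigen}
If $k\ge3$ and $2\le j\le2k$, then
$-\rho/5\le\lambda_j\le\max\{\lambda_1^2,1/10\}$.
\end{lemma}

\begin{proof}
For $j=2$, formula \eqref{eq:eigen} gives
\[
 \lambda_2=\lambda_1^2-\frac1{8k-4}-\frac{\rho(1-\rho)}{N-1}
 \le\lambda_1^2.
\]
If $k=3$, then $\lambda_2+\rho/5=(N-6)(N-7)/(5N(N-1))\ge0$. If $k\ge4$,
then $1/(N-1)\le2\rho/7$, so
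\[
 \lambda_2+\frac\rho5\ge\lambda_1^2-\frac1{28}-\frac\rho{14}+\frac\rho5
 =\lambda_1^2-\frac9{70}\lambda_1+\frac1{35}>0.
\]

For $j=3$, we have
\[
 \lambda_3=\frac{k-2}{8k-4}(P_0-P_3)-\frac k{8k-4}(P_1-P_2).
\]
Both differences are nonnegative, and
\[
 (P_0-P_3)+\frac{P_1-P_2}3=1-2\rho,\qquad
 P_1-P_2=\frac{3k(N-k)(N-2k)}{(N)_3}\le3\rho(1-2\rho).
\]
Hence, $\lambda_3\le\lambda_1/4\le\max\{\lambda_1^2,1/16\}$ and
$\lambda_3\ge(1-2\rho)(1-10\rho)/20\ge-\rho/5$.

Let $j\ge4$. The number $\omega(j,h)$ is the probability that a random
$k$-subset of a $2k$-set meets a given $j$-set in a given $h$-set. Thus,
$\max_h\omega(j,h)$ is nonincreasing in $j$, and
$\lambda_j\le\omega(4,2)\le1/10$. For the lower bound, write
\begin{equation}\label{eq:coefficients}
 \lambda_j+\frac\rho5
 =\sum_h\Big((-1)^h\omega(j,h)+\frac h{5j}\Big)P_h.
\end{equation}
We have $\omega(4,1)=\omega(4,3)=\frac{k(k-2)}{4(2k-1)(2k-3)}<\frac1{16}$.
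If $j=4$ and $k=3$, this value is $1/20$, so every coefficient in
\eqref{eq:coefficients} is nonnegative. If $j=4$ and $k\ge4$, then
$\omega(4,0)\ge1/70$ and
\[
 \frac{P_1^2}{P_0P_2}=\frac83\cdot\frac k{k-1}\cdot\frac{N-k-2}{N-k-3}<8.
\]
Thus, $P_1\le P_0+2P_2$, and \eqref{eq:coefficients} is at least
$P_0/70-P_1/80+P_2/10\ge0$.

For $j\ge5$, we check that $j\omega(j,h)/h\le1/5$ for every odd $h$.
Since $\omega(i+1,1)\le\omega(i,1)/2$ for $i\ge2$, we have
$j\omega(j,1)\le j2^{-j}<1/5$. Let $h\ge3$. If $j\le4h$, use
$\omega(j,h)\le\omega(5,2)=\omega(4,2)/2\le1/20$. If $j>4h$, then
$\binom jh\omega(j,h)\le1$ gives
$j\omega(j,h)/h\le1/\binom{j-1}{h-1}<1/5$.
\end{proof}

For $k=2$, formula \eqref{eq:eigen} gives
\begin{equation}\label{eq:eigentwo}
 \lambda_1=\frac12-\frac2N,\quad
 \lambda_2=\frac16-\frac{2(N-2)}{N(N-1)},\quad
 \lambda_3=-\frac{N-4}{N(N-1)},\quad
 \lambda_4=\frac2{N(N-1)}.
\end{equation}
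Put $\nu=\rho/5$ when $k\ge3$. When $k=2$, put
$\nu=\frac16,\frac2{15},\frac1{10}$ for $n=8,9,10$, respectively, and
\[
 \nu=\frac{N-4}{N(N-1)}\le\min\Big\{\frac1{14},\frac1{n-1}\Big\}
 \qquad\text{for }n\ge11.
\]
In every case, all eigenvalues of $T$ are at least $-\nu$.

Let $\U\subseteq\Omega$ have indicator function $u$ and density
$\delta>0$. For $i\in[n]$, let $d_i(\U)$ be the density of $\U$ among
the sets containing $i$. Note that $d_i(\U)\le\delta/p$. Let $\ell$ be
the projection of $u$ onto $V_1$, and put
\[
 w=\frac{\|\ell\|^2}\delta,\qquad
 e(\U)=1-\frac{2\langle u,Tu\rangle}\delta.
\]
Expanding $u$ in the eigenspaces gives two bounds. If
$\lambda_j\le\lambda$ for all $j\ge1$, then
\begin{equation}\label{eq:plain}
 e(\U)\ge1-2\lambda-2(1-\lambda)\delta.
\end{equation}
If $g\ge0$ and $\lambda_j\le\lambda_1-g/2$ for all $j\ge2$, then
\begin{equation}\label{eq:refined}
 e(\U)\ge\frac{p-\delta}q+g(1-\delta-w).
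\end{equation}
The next lemma bounds $w$ by a fourth moment argument.

\begin{lemma}\label{lem:levelone}
Suppose that $p\le0.35$, that $d\ge2\delta$, and that $d_i(\U)\le d$ for
all $i$. Then
\[
 w^3\le3\delta w+\max\{0,1-3p\}(d-\delta)^2.
\]
\end{lemma}

\begin{proof}
Averaging over the sets containing $i$ shows that
$\ell(A)=\sum_{i\in A}a_i$ with $a_i=\frac{n-1}N(d_i(\U)-\delta)$. Put
\[
 c_1=\frac{2kN}{(n)_2},\qquad c_2=\frac{(2k)_2(N)_2}{(n)_4}.
\]
Whenever $\sum_ia_i=0$, we have
\[
 \E\ell^2=c_1\sum_ia_i^2,\qquad
 \E\ell^4=(c_1-6c_2)\sum_ia_i^4+3c_2\Big(\sum_ia_i^2\Big)^2.
\]
Indeed, both moments are symmetric polynomials in the $a_i$, so they
have this form, and the vectors $(s,-s,t,-t,0,\ldots,0)$ determine the
coefficients. The inequality $c_2\le c_1^2$ is equivalent to
$pq\,n(4n-6)\le(n-1)^2$, which holds because $pq\le0.2275$ and $n\ge8$.

Put $\theta=1-6c_2/c_1=1-\frac{6(2k-1)(N-1)}{(n-2)(n-3)}$. We claim that
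\[
 \theta\,\frac{(n-1)^2}{N^2}\le\max\{0,1-3p\}.
\]
For $k\ge3$, this follows from $\theta\le1-5pq\le(1-3p)q^2$. For $k=2$,
we have $n\ge12$, and clearing denominators reduces the claim to
$75n^3-657n^2+1536n-1152\ge0$. It follows that
\[
 \E\ell^4\le3(w\delta)^2+\max\{0,1-3p\}(d-\delta)^2w\delta.
\]
H\"older's inequality gives
$(w\delta)^4=\langle u,\ell\rangle^4\le\delta^3\,\E\ell^4$, which proves
the lemma.
\end{proof}

We also use the normalized Krawtchouk polynomials. For $0\le i,j\le L$,
let $b_L(i,j)$ be the mean of $(-1)^{|S\cap J|}$, where $J$ is a fixed
$j$-subset and $S$ a random $i$-subset of $[L]$. They satisfy
$b_L(i,j)=b_L(j,i)$ and $b_L(i,L-j)=(-1)^ib_L(i,j)$, as well as
\begin{equation}\label{eq:recurrence}
 (L-i)\,b_L(i+1,j)=(L-2j)\,b_L(i,j)-i\,b_L(i-1,j);
\end{equation}
see~\cite[Chapter~5]{MS}. In particular,
\begin{equation}\label{eq:middle}
 b_{2r}(r,2j+1)=0,\qquad
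 b_{2r}(r,2j)=(-1)^j\binom rj\Big/\binom{2r}{2j},
\end{equation}
and $|b_{2r}(r,2j)|$ decreases as $j$ approaches $r/2$ from either side.

Write $\chi_X(A)=(-1)^{|A\cap X|}$ and $\beta_x=b_n(2k,x)$. Then
$\mu(\cO_X)=(1-\beta_{|X|})/2$. For $k=2$, the recurrence gives
\begin{equation}\label{eq:betatwo}
 \beta_x=\frac{Q^2-12n+20}{(n)_4}-\frac6{n(n-1)},\qquad
 Q=(n-2x)^2-3n+4.
\end{equation}
Choosing $x$ with $|n-2x-\sqrt{3n-5}|\le1$ gives $Q^2\le12n-20$. Hence,
\begin{equation}\label{eq:excess}
 \frac{B(n,2)}{|\Omega|}\ge\frac12+\frac3{n(n-1)}.
\end{equation}

\section{Families with few odd triangles}\label{sec:stability}

For $\U\subseteq\Omega$, let $\eps(\U)$ be the proportion of triangles
with an odd number of members in $\U$. This quantity is unchanged when
$\U$ is replaced by $\U\triangle\cO_X$. Inclusion--exclusion gives
\begin{equation}\label{eq:odd}
 \eps(\U)\ge3\delta-6\langle u,Tu\rangle=3\delta\,e(\U),
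\end{equation}
with equality if $\U$ is triangle-free. Define $\eps_n$, $\delta_n$ and
$\delta_n^+$ by the following table.
\[
 \renewcommand{\arraystretch}{1.2}
 \begin{array}{l|ccc}
  &\eps_n&\delta_n&\delta_n^+\\ \hline
  k\ge3&3p/(20q)&0.175p&0.675p\\
  k=2,\ n=8&3/52&0.055&0.3\\
  k=2,\ 9\le n\le19&3/52&0.055&0.055+1.78/n\\
  k=2,\ 20\le n\le40&1.5/(n+6)&0.055&0.055+1.78/n\\
  k=2,\ n\ge41&1.5/(n+5)&2.2/n&4.2/n
 \end{array}
\]
For fixed $k$ and $n>4k$, these values satisfy
\begin{equation}\label{eq:step}
 \eps_n\le\eps_{n-1},\qquad q\delta_{n-1}+\frac p2\le\delta_n^+.
\end{equation}

\begin{theorem}\label{thm:stability}
If $\F\subseteq\Omega$ and $\eps(\F)\le\eps_n$, then
$\mu(\F\triangle\cO_X)<\delta_n$ for some $X\subseteq[n]$.
\end{theorem}

We precede the proof with three lemmas. The first shows that the
hypothesis holds for extremal families.

\begin{lemma}\label{lem:extremal}
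If $\F\subseteq\Omega$ is triangle-free and $|\F|\ge B(n,k)$, then
$\eps(\F)\le\eps_n$.
\end{lemma}

\begin{proof}
Let $f=\one_\F$ and $\alpha=\mu(\F)=\frac12+\sigma$, where $\sigma\ge0$.
At most half of the neighbors of a member of $\F$ belong to $\F$, so
$\langle f,Tf\rangle\le\alpha/2$. By \eqref{eq:odd}, the gap in this
bound is exactly $\eps(\F)/6$. The least eigenvalue gives
$\langle f,Tf\rangle\ge\alpha^2-\nu\alpha(1-\alpha)$. Hence,
\[
 \eps(\F)\le3\alpha(1-2\alpha)+6\nu\alpha(1-\alpha)
 \le\frac32(\nu-2\sigma).
\]
This suffices for $k\ge3$.

Let $k=2$. For $n=8,9,10$, a set $X$ of size two gives
$2\sigma\ge\frac17,\frac19,\frac1{15}$, respectively, so
$\nu-2\sigma\le1/30$. For $n\ge11$, inequality \eqref{eq:excess} gives
\[
 \nu-2\sigma\le\frac1{n-1}\Big(1-\frac6n-\frac{12}{N(N-1)}\Big)
 \le\frac1{n+5}.
\]
If $n\le40$, then
$\frac{12}{N(N-1)}\ge\frac{n-36}{n(n+6)}=\frac7{n+6}-\frac6n$, so the
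middle expression is at most $1/(n+6)$. If $n\le19$, then
$\frac{12}{N(N-1)}\ge\frac1n$, so it is at most
$\frac{n-7}{n(n-1)}\le\frac1{26}$.
\end{proof}

The second lemma excludes an interval of distances between $\F$ and the
nearest family $\cO_X$. Its part (ii) will be used in
Section~\ref{sec:completion}.

\begin{lemma}\label{lem:gap}
Let $\U\subseteq\Omega$ have density $\delta>0$, and suppose that
$d_i(\U)\le1/2$ for all $i\in[n]$.
\begin{enumerate}
\item[(i)] If $\delta_n\le\delta\le\delta_n^+$, then $\eps(\U)>\eps_n$.
\item[(ii)] If $\delta\le\delta_n$, then $e(\U)-2\nu\ge c$, where
$c=0.29$ for $k\ge3$ and $c=0.177$ for $k=2$. For $k=2$ and $n=9,10,12$,
one may take $c=0.3$, $0.37$, $0.22$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=e(\U)$. By \eqref{eq:odd}, part (i) follows from
$3\delta e>\eps_n$.

\textbf{Suppose first that $k\ge3$.} Put $z=\delta/p$. Part (i) asks for
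$2qez>1/10$ when $0.175\le z\le0.675$. Also, $2\nu=p/(5q)$. By
Lemma~\ref{lem:eigen}, we may use \eqref{eq:refined} with $g=0$ when
$p\le4/9$, and with $g=\lambda_1$ when $p\le0.35$. The latter choice
gives
\begin{equation}\label{eq:gapmain}
 2qe\ge2p(1-z)+(1-2p)(1-pz-w).
\end{equation}

Let $p\le1/3$. Lemma~\ref{lem:levelone} with $d=z$ gives
$w^3\le3pzw+(1-3p)z^2$, so $w\le\sqrt z$. Thus,
\[
 2qe\ge\Phi(z):=1-(1-2p)\sqrt z-(3p-2p^2)z.
\]
The function $z\Phi(z)$ is concave, and
\[
 \Phi(0.175)\ge0.58+0.31p,\qquad
 \Phi(0.675)\ge0.178-0.382p+1.35p^2>0.15.
\]
Hence, $z\Phi(z)>1/10$ at both endpoints, which proves (i). Since $\Phi$
is decreasing, $z\le0.175$ implies $2q(e-2\nu)\ge0.58-0.09p\ge0.58q$,
which proves (ii).

Let $1/3<p\le4/9$. Then $e\ge p(1-z)/q$, so $e-2\nu\ge0.625p/q>0.31$ in
(ii). In (i), we have $2qez\ge2pz(1-z)>1/10$ if $z\ge0.2$ or $p\ge0.35$.
Otherwise, $\delta<0.07$, and Lemma~\ref{lem:levelone} gives
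$w\le\sqrt{3\delta}<0.46$. Now \eqref{eq:gapmain} gives
$2qe\ge0.53+0.3\cdot0.47$, and again $2qez>1/10$.

Let $p>4/9$. Then \eqref{eq:plain} with $\lambda=1/10$ gives
$e\ge0.8-1.8\delta$. Part (ii) follows from $\delta\le0.0875$ and
$2\nu\le0.2$. In (i), we have $7/90\le\delta\le0.3375$, and on this
interval $3\delta(0.8-1.8\delta)\ge0.154>\eps_n$.

\textbf{Next, suppose that $k=2$ and $n\le13$.} We use
\eqref{eq:eigentwo} and \eqref{eq:plain}. For $n\le10$, take
$\lambda=1/6$. Then $3\delta e\ge2\delta-5\delta^2>0.09$ on
$[0.055,0.3]$, and $e\ge0.575$ when $\delta\le0.055$. For
$11\le n\le13$, take $\lambda=5/18$. Then
$3\delta e\ge\delta(4-13\delta)/3>0.06$ on $[0.055,0.22]$, and
$e\ge0.365$ when $\delta\le0.055$. Both parts follow, including the
three special values of $c$.

\textbf{Finally, suppose that $k=2$ and $n\ge14$.} We claim that
$w\le w_0:=0.63+0.7\delta$ whenever $\delta\le\delta_n^+$. By
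Lemma~\ref{lem:levelone} with $d=1/2$, it suffices to show that
$w_0^3-3\delta w_0\ge(1-3p)(\frac12-\delta)^2$. The difference of the
two sides is at least
\[
 \Psi(\delta)=0.25-1.057\delta-1.174\delta^2+0.343\delta^3
 -(1-3p)(\tfrac12-\delta)^2.
\]
For fixed $p$, this function is concave on $[0,1]$ and nonnegative at
$0$. So we need only consider $\delta=\delta_n^+$. If $n\le40$, then
$0.09\le\delta\le0.183$ and $1-3p\le1.371-6.74\delta$, whence
\[
 \Psi(\delta)\ge-0.093+1.999\delta-9.285\delta^2+7.083\delta^3.
\]
This cubic is concave on $[0.09,0.183]$ and positive at both ends. If
$n\ge41$, then $\delta\le0.105$ and $1-3p\le1-2.85\delta$, whence
$\Psi(\delta)\ge\delta(0.655-5.024\delta)>0$. The claim follows.

By \eqref{eq:eigentwo} and \eqref{eq:refined}, we now have
\[
 e\ge\frac{4-n\delta}N+g(0.37-1.7\delta),\qquad
 g=\begin{cases}
 5/9,&14\le n\le19,\\ 0.65,&20\le n\le40,\\ 0.66,&n\ge41.
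 \end{cases}
\]
This bound is linear and decreasing in $\delta$. Let $e_-$ and $e_+$ be
its values at $\delta_n$ and $\delta_n^+$. By concavity, it remains to
check that $3\delta_ne_->\eps_n$, that $3\delta_n^+e_+>\eps_n$, and that
$e_--2\nu\ge0.177$.

For $14\le n\le19$, we have
\[
 e_-\ge0.0986+\frac{3.78}N\ge0.3506,\qquad
 e_+\ge0.0986+\frac2N-\frac{1.682}n\ge0.143.
\]
Since $\delta_n^+\ge0.148$ and $\nu\le1/14$, all three inequalities
hold.

For $20\le n\le40$, we have $e_-\ge0.1247+3.78/N$ and
$e_+\ge0.1247+8/n^2$. The AM--GM inequality gives
\begin{align*}
 3\delta_ne_-(n+6)&\ge0.829+0.0205N+6.2/N>1.5,\\
 3\delta_n^+e_+(n+6)&\ge(0.165n+6.33+32.04/n)(0.1247+8/n^2)\\
 &\ge0.789+0.0205n+6.58/n>1.5.
\end{align*}
Moreover, $e_--2\nu\ge0.1247+3.78/N-2/(N+3)\ge0.178$, since $N\le36$.

For $n\ge41$, we have
\[
 e_-\ge0.2442-\frac{0.669}n\ge0.2278,\qquad
 e_+\ge0.66\Big(0.37-\frac{7.14}{41}\Big)-\frac{0.2}{37}\ge0.123.
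\]
Thus, $3\delta_ne_-$ and $3\delta_n^+e_+$ both exceed $1.5/n$, and
$e_--2\nu\ge0.2278-0.05$.
\end{proof}

The third lemma starts the induction. It combines the Fourier analysis
of the linearity test~\cite{BCHKS} with the duality argument familiar
from the Tomas--Stein restriction theorem.

\begin{lemma}\label{lem:base}
If $n=4k$ and $\eps(\F)\le\eps_n$, then $\mu(\F\triangle\cO_X)<0.3$ for
some $X\subseteq[n]$.
\end{lemma}

\begin{proof}
Put $h=1-2\cdot\one_\F$. For $X\subseteq[n-1]$, let
$a_X=\langle h,\chi_X\rangle=1-2\mu(\F\triangle\cO_X)$. If
$Z\subseteq[n]$ has even size, then $\sum_{X\subseteq[n-1]}\chi_X(Z)$
equals $2^{n-1}$ for $Z=\emptyset$ and vanishes otherwise. Hence,
\[
 \sum_Xa_X^2=\frac{2^{n-1}}{|\Omega|},\qquad
 \sum_Xa_X^3=\frac{2^{n-1}}{|\Omega|^2}\binom{2k}k^2
 \bigl(1-2\eps(\F)\bigr).
\]
We use Wallis's bounds in the form
$\pi(r+\frac14)\le16^r/\binom{2r}r^2\le\pi(r+\frac13)$.

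Put $S=\sum_{a_X>0}a_X^3$ and $\psi=\sum_{a_X>0}a_X^2\chi_X$. Then
\[
 S\ge\frac{2k+1/4}{2k+2/3}(1-2\eps_n).
\]
For distinct $X,X'\subseteq[n-1]$, formula \eqref{eq:middle} gives
$\langle\chi_X,\chi_{X'}\rangle\le\frac3{(n-1)(n-3)}$. Since the
coefficients of $\psi$ are nonnegative and $\|h\|=1$, we obtain
\[
 S^2=\langle h,\psi\rangle^2\le\|\psi\|^2\le S\max_Xa_X+\tau,\qquad
 \tau=\frac{3\pi(2k+1/3)}{4(4k-1)(4k-3)}.
\]
For $k=2$, we have $S\ge0.8$ and $\tau\le0.3$. For $k\ge3$, we have
$S\ge0.65$ and $\tau\le0.16$. In both cases,
$\max_Xa_X\ge S-\tau/S>0.4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Fix $k$ and use induction on $n$. Choose $X$ so that
$\U=\F\triangle\cO_X$ has the least possible density $\delta$. Moving a
point $i$ into or out of $X$ complements $\U$ among the sets containing
$i$ and changes nothing else. Hence, $d_i(\U)\le1/2$ for all $i$.

We claim that $\delta\le\delta_n^+$. For $n=4k$, this follows from
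Lemma~\ref{lem:base}. Let $n>4k$, and let $\F_i$ consist of the members
of $\F$ that avoid $i$, regarded as a family on $[n]\setminus\{i\}$. The
average of $\eps(\F_i)$ over $i$ is $\eps(\F)$, so
$\eps(\F_i)\le\eps_{n-1}$ for some $i$. By induction, there is
$X'\subseteq[n]\setminus\{i\}$ such that $\F$ and $\cO_{X'}$ differ on a
proportion less than $\delta_{n-1}$ of the sets avoiding $i$. One of
$\cO_{X'}$ and $\cO_{X'\cup\{i\}}$ differs from $\F$ on at most half of
the sets containing $i$. The claim now follows from \eqref{eq:step}.

Since $\eps(\U)=\eps(\F)\le\eps_n$, Lemma~\ref{lem:gap}(i) gives
$\delta<\delta_n$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\subsection{The parity of a random intersection}

The following lemma shows that $b_L(i,j)$ can be large only before its
first change of sign.

\begin{lemma}\label{lem:bias}
Let $L\ge6$, $1\le i\le L/2$ and $0\le j\le L/2$. If $|b_L(i,j)|>1/5$,
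then
\[
 0<b_L(i,j)\le\Big(1-\frac{2j}L\Big)^i
 \quad\text{and}\quad
 b_L(h,j)\ge b_L(i,j)^{h/i}\quad(0\le h\le i).
\]
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Put $D=L-2j$, $c_h=b_L(h,j)$ and
$r_h=c_h/c_{h-1}$. As long as $c_0,\ldots,c_h$ are positive,
\eqref{eq:recurrence} gives
\[
 r_1=\frac DL,\qquad 1-r_{h+1}=\frac{2j+h(1/r_h-1)}{L-h}.
\]
By induction, these ratios are nonincreasing in $h$, and they do not
decrease when $j$ is made smaller. Thus, both conclusions follow once we
know that $c_0,\ldots,c_i$ are positive.

Suppose first that $i\le j$. Then \eqref{eq:recurrence} gives
$|c_{h+1}|\le\max\{|c_h|,|c_{h-1}|\}$ for $1\le h<i$. Hence, no two
consecutive terms of $c_0,\ldots,c_i$ can both have absolute value at
most $1/5$. Assume that $c_{h+1}$ is the first nonpositive term, where
$h<i$. Note that $D\le L-2i\le L-2h-2$.

If $h\le1$, then $D^2\le L$ and $i\ge2$, and
$|c_2|=(L-D^2)/(L)_2\le1/5$. So $i\ge3$ and $D\le L-6$. This gives the
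contradiction
\[
 |c_3|=\frac{D(3L-2-D^2)}{(L)_3}\le\frac{3(L-6)}{(L-1)(L-2)}\le\frac16.
\]
If $h\ge2$, then \eqref{eq:recurrence} and $c_{h-1}\le(D/L)^{h-1}$ give
\[
 |c_{h+1}|\le\frac{hc_{h-1}}{L-h}\le\frac h{L-h}\Big(1-\frac{2h}L\Big)
 \le\frac15,\qquad
 c_h\le\frac{hc_{h-1}}D\le\frac hL\Big(\frac DL\Big)^{h-2}.
\]
For $h\ge3$, the last expression is at most $1/8$. For $h=2$, we have
$c_2\le\min\{2/L,(1-6/L)^2\}\le1/5$. This is again a contradiction.

If $i>j$, the case just treated shows that $b_L(l,i)>0$ for all
$l\le j$. The monotonicity of the ratios in the second argument then
gives $c_h=b_L(j,h)>0$ for all $h\le i$.
\end{proof}

\subsection{Local counting}

Let $\F\subseteq\Omega$ be triangle-free, and let $X\subseteq[n]$. Put
$Y=[n]\setminus X$, $x=|X|$ and $y=|Y|$. Define the families of extra
and missing sets by
\[
 \cP=\F\setminus(\cO_X\cup\cE_X),\qquad \cM=\cO_X\setminus\F.
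\]
If $A\in\cP$ is adjacent to $B\in\cO_X$, then $A\triangle B\in\cO_X$,
and at least one of $B$ and $A\triangle B$ belongs to $\cM$. We draw two
consequences from this observation.

\begin{lemma}\label{lem:local}
Suppose that $\cP\ne\emptyset$, and let $\xi$ be the average of
$T\chi_X$ over $\cP$. Put $\U=\cP\cup\cM$ and
$\kappa=(|\cP|-|\cM|)/|\U|$. Then
\[
 1-\xi\le\frac{1-e(\U)+2\nu}{1+\kappa}.
\]
\end{lemma}

\begin{proof}
A proportion $(1-T\chi_X(A))/2$ of the neighbors of $A\in\cP$ lie in
$\cO_X$, and at least half of these lie in $\cM$. Put
$u=\one_\cP+\one_\cM$, $v=\one_\cP-\one_\cM$ and $\delta=\mu(\U)$.
Summing over $A\in\cP$ and using the least eigenvalue, we obtain
\[
 (1-\xi)\mu(\cP)\le4\langle\one_\cP,T\one_\cM\rangle
 =\langle u,Tu\rangle-\langle v,Tv\rangle
 \le\frac{1-e(\U)}2\,\delta+\nu\delta.
\]
Now substitute $\mu(\cP)=(1+\kappa)\delta/2$.
\end{proof}

\begin{lemma}\label{lem:inside}
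Let $k$ be even and $x\le y$, and suppose that
$\cP_X=\cP\cap\binom X{2k}$ is nonempty. Then $x>2k$. Moreover,
$|\cP_X|\le|\cM|/28$ if $k\ge4$, and $|\cP_X|\le\frac{x-3}{2y}|\cM|$ if
$k=2$.
\end{lemma}

\begin{proof}
We have $x>2k$ because $\cP\cap\cE_X=\emptyset$. Choose a random
triangle $(A,B,C)$ with $A\subseteq X$ and $|B\cap X|=|C\cap X|=k+1$.
If $A\in\cP_X$, then $B\in\cM$ or $C\in\cM$. Each of the three sets is
uniformly distributed among the sets with the same number of points in
$X$. Hence,
\[
 \frac{|\cM|}{|\cP_X|}
 \ge\frac{\binom x{k+1}\binom y{k-1}}{2\binom x{2k}}
 =\frac12\binom{2k}{k+1}\frac{\binom y{k-1}}{\binom{x-k-1}{k-1}},
\]
which gives both bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F$ be a largest triangle-free family. Choose $X$ minimizing
$|\F\triangle\cO_X|$, and use the notation of the preceding subsection.
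Since $\cO_X=\cO_Y$ and $\cE_X=\cE_Y$, we may assume $x\le y$. It
suffices to prove that $\cP=\emptyset$, so suppose otherwise.

The family $\cO_X\cup\cE_X$ is triangle-free, so $|\cP|\ge|\cM|$ and
$0\le\kappa\le1$. We have $\U\subseteq\F\triangle\cO_X$. By
Lemma~\ref{lem:extremal} and Theorem~\ref{thm:stability}, its density
satisfies $\delta<\delta_n$. By the choice of $X$, we also have
$d_i(\U)\le1/2$ for all $i$. Lemmas~\ref{lem:gap}(ii)
and~\ref{lem:local} give
\begin{equation}\label{eq:xi}
 1-\xi\le\frac{1-c}{1+\kappa}.
\end{equation}
Comparing the sizes of $\F$ and $\cO_X$ gives
\begin{equation}\label{eq:size}
 \beta_x\le1-2\mu(\F)+2\kappa\delta+2\mu(\cE_X).
\end{equation}
We show that \eqref{eq:xi} forces $\beta_x$ to be larger than
\eqref{eq:size} allows.

A random neighbor of $A$ is the union of independent random $k$-subsets
of $A$ and $[n]\setminus A$. Thus, if $|A\cap X|=a$, then
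\begin{equation}\label{eq:product}
 T\chi_X(A)=b_{2k}(k,a)\,b_N(k,x-a).
\end{equation}
If some member of $\cP$ lies in $Y$, let $\gamma=b_N(k,x)$ be the value
of $T\chi_X$ on it. Otherwise, put $\gamma=0$.

\textbf{Suppose first that $k\ge3$.} Put $\eta=\max\{1/5,\gamma\}$. If
$0<a<2k$, then \eqref{eq:middle} and \eqref{eq:product} give
$T\chi_X(A)\le1/(2k-1)\le1/5$. If $a=2k$ and $k$ is odd, then
$T\chi_X(A)=-b_N(k,x-2k)\le1/5$ by Lemma~\ref{lem:bias}. If $k$ is even,
then at most $|\cP|/28$ members of $\cP$ have $a=2k$, by
Lemma~\ref{lem:inside}. Hence, $1-\xi\ge\frac{27}{28}(1-\eta)$, and
\eqref{eq:xi} yields
\[
 \eta\ge1-\frac{0.737}{1+\kappa}\ge0.263(1+\kappa).
\]
In particular, $\gamma=\eta>1/5$, and $\cP$ has a member
$A\subseteq Y$.

We claim that $x\le N/2$. Otherwise, $j=N-x=y-2k$ is less than $N/2$,
and $\gamma=(-1)^kb_N(k,j)$. By Lemma~\ref{lem:bias}, $k$ is even. Then
$A\ne Y$, so $j\ge1$. Also, $y\ge n/2$ gives $N\le2j+2k$. Put
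$r=\min\{j,k\}$ and $s=\max\{j,k\}\ge4$. Lemma~\ref{lem:bias} gives
$\gamma=b_N(r,s)\le(r/(r+s))^r\le1/5$, a contradiction.

Let $S$ be a random $k$-subset of $[n]$. The mean of $|S\setminus A|$ is
$qk$. Lemma~\ref{lem:bias} and Jensen's inequality give
\[
 b:=b_n(k,x)=\E\,b_N(|S\setminus A|,x)
 \ge\E\,\gamma^{|S\setminus A|/k}\ge\gamma^q.
\]
Now $\beta_x$ is the mean of $\chi_X(S)\chi_X(S')$ over disjoint
$k$-sets $S,S'$. The least eigenvalue of the Kneser graph $KG(n,k)$,
divided by its degree, is $-k/(n-k)$~\cite[Corollary~6.6.1]{GM}. Hence,
$\beta_x\ge b^2-\frac k{n-k}(1-b^2)$, that is,
$b^2\le\frac p2+(1-\frac p2)\beta_x$.

The family $\cE_X$ is empty for $k=3$. For $k\ge4$, we have
$2\mu(\cE_X)\le4p/\binom{n-1}{2k-1}<0.001p$. Since $\mu(\F)\ge1/2$ and
$\delta<0.175p$, inequality \eqref{eq:size} gives
\[
 \gamma^{2q}\le b^2\le(0.501+0.35\kappa)p.
\]
On the other hand, put $t=2\ln(1/0.263)>2.671$. Using $2q\ge1$ and
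$\exp(tp)\ge tp\exp(1)$, we obtain
\[
 \gamma^{2q}\ge(1+\kappa)\,0.263^2\exp(tp)\ge0.502(1+\kappa)p.
\]
This is a contradiction.

\textbf{Now suppose that $k=2$.} Here
$b_N(2,j)=((N-2j)^2-N)/(N)_2$, which lies between $-1/3$ and
$(1-2j/N)^2$. By \eqref{eq:product}, we have $T\chi_X(A)\le1/9$ when
$|A\cap X|=2$. Put $\eta=\max\{1/9,\gamma\}$. We claim that
$\xi\le\eta+1/18$. By Lemma~\ref{lem:inside}, it suffices to show that
\[
 \Big(b_N(2,x-4)-\frac19\Big)\frac{x-3}{2y}\le\frac1{18}
 \qquad\text{for }x\ge5.
\]
For $x=5$, this reduces to $(N-8)(N-9)\ge0$. For $x\ge6$, put
$t=(x-4)/y<1$. If $t\ge1/2$, the first factor is nonpositive. If
$t<1/2$, the left-hand side is at most
\[
 \frac{3t}4\left(\Big(\frac{1-t}{1+t}\Big)^2-\frac19\right)
 =\frac1{18}-\frac{(5t-1)^2+6t^2(1-2t)}{18(1+t)^2}.
\]
This proves the claim. Together with \eqref{eq:xi}, it gives
\[
 \eta\ge\frac{17}{18}-\frac{0.823}{1+\kappa}\ge0.12+0.41\kappa.
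\]
Thus, $\gamma=\eta>1/9$, and $\cP$ has a member inside $Y$. In
particular, $y\ge5$ and $|\cE_X|\le1$.

Put $s=N-2x\ge-4$, so that $s^2=N+\gamma N(N-1)$. If $s<0$, then
$\gamma>1/9$ and $y\ge5$ leave only $(n,x)=(9,4)$, $(10,5)$ and
$(12,6)$. In these cases, \eqref{eq:product} shows that $T\chi_X$ is at
most $1/5$, $1/3$ and $1/7$ on $\cP$, respectively. But \eqref{eq:xi}
gives $\xi\ge c$, where we may take $c=0.3$, $0.37$ and $0.22$. Hence,
$s\ge0$.

The quantity $Q$ in \eqref{eq:betatwo} is
\[
 Q=s^2+8s+8-3N=\gamma N(N-1)+8s+8-2N.
\]
Squaring shows that $s\ge\sqrt\gamma(N-1)+1\ge\sqrt\gamma N$. Since
$8\sqrt\gamma-2\ge6\gamma$ for $1/9\le\gamma\le1$, we obtain
\[
 Q\ge\gamma(N^2+5N+5)\ge\gamma\sqrt{(n)_4}.
\]
We also have $Q^2\ge3(12n+28)$. Indeed, if $N\le6$, then $s\ge3$ gives
$Q\ge23$. If $N\ge7$, then $s\ge(N+2)/3$ gives
$Q\ge(N^2+5N+120)/9\ge4(N+10)/3$. Combining \eqref{eq:betatwo},
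\eqref{eq:excess} and \eqref{eq:size}, and using
$2\mu(\cE_X)\le48/(n)_4$, we conclude that
\[
 0.11\kappa\ge2\kappa\delta\ge\frac{Q^2-12n-28}{(n)_4}
 \ge\frac23\gamma^2\ge\frac23(0.12+0.41\kappa)^2.
\]
The last expression is positive and, by the AM--GM inequality, at least
$0.13\kappa$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

It remains to decide when a set $X$ of size $2k$ maximizes $|\cO_X|$. We
use a discrete form of Sonin's method for comparing the successive
extrema of an orthogonal polynomial~\cite[Section~7.31]{Szego}.

\begin{proof}[Proof of Corollary~\ref{cor}]
The case of odd $k$ is immediate, so let $k$ be even and put $m=2k$. If
$|\cE_X|=2$, then $n=2m$, and \eqref{eq:middle} gives
$|\cO_X|+2=\frac12(|\Omega|-\binom mk)+2<B(n,k)$. Hence,
$\ex(n,k)\le B(n,k)+1$, with equality exactly when
$\beta_m=\min_x\beta_x$. Adding one point to $X$ shows that
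\begin{equation}\label{eq:difference}
 \beta_x-\beta_{x+1}=\frac{2m}n\,b_{n-1}(m-1,x).
\end{equation}

Let $n\ge7m$ and $L=n-1$. Since $0.6L\ge2m+2.1h$ for $h\le m-2$,
induction using \eqref{eq:recurrence} gives
$b_L(h+1,m)\ge0.4\,b_L(h,m)>0$ for these $h$. By
\eqref{eq:difference}, $\beta_{m+1}<\beta_m$, so $\ex(n,k)=B(n,k)$.

We now find an $n$ for which $\beta_m$ is the minimum. The case $k=2$
was given in Section~\ref{sec:introduction-example}, so assume $m\ge8$.
Let $x_0(n)$ be the least $x$ with $b_{n-1}(m-1,x)\le0$. Then
$x_0(2m)=2$ and $x_0(n)\to\infty$. By \eqref{eq:recurrence}, the value
$b_{n-1}(m-1,x_0(n)+1)$ is also nonpositive. Moreover, $b_n(m-1,x+1)$ is
a convex combination of $b_{n-1}(m-1,x)$ and $b_{n-1}(m-1,x+1)$. Hence,
$x_0(n+1)\le x_0(n)+1$, and we can fix $n\ge2m$ with $x_0(n)=m$. Then
\[
 \beta_0>\beta_1>\cdots>\beta_m\le\beta_{m+1}.
\]
The numbers $b_{n-1}(x,m-1)$, $x\le m-1$, are positive, and their
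successive ratios are at most $(n-2m+1)/(n-1)$. Applying
\eqref{eq:recurrence} to the last three of them gives
$(n-2m+1)^2>(m-2)(n-1)$. This fails at $n=2m$ and at $n=3m+3$, so
$n\ge3m+4$ by convexity.

Put $t=n-2m>m$. The recurrence
$(n-x)\beta_{x+1}+x\beta_{x-1}=t\beta_x$ at $x=m$ gives $\beta_m<0$. Put
$z_x=\beta_x/|\beta_m|$ and $a=-z_{m+1}$. The recurrence also gives
$\frac{n-3m}{n-m}\le a\le1$ and $z_{m+2}\ge-a$, and then
\[
 z_{m+2}-z_m=\frac{n-ta}{n-m-1}\ge\frac{m(3-a)}{n-m-1},\qquad
 z_{m+3}-z_{m+1}=\frac{tz_{m+2}+na}{n-m-2}\ge\frac{2ma}{n-m-2}.
\]
Define $H_x=\frac n2(z_x-z_{x+1})^2+2mz_xz_{x+1}$. Then $H_m\le2m$.
Completing the square and using the recurrence, respectively, we find
\[
 H_x\ge2m\Big(1-\frac mn\Big)z_x^2,\qquad
 H_{x-1}-H_x=\Big(\frac n2-x\Big)(z_{x+1}-z_{x-1})^2.
\]
For $x\in\{m+1,m+2\}$, we have $x/(n-x)\le5/9$, so
$(n/2-x)/(n-x)^2\ge1/(3n)$. Therefore,
\[
 H_m-H_{m+2}\ge\frac{m^2}{3n}\bigl((3-a)^2+4a^2\bigr)>\frac{2m^2}n.
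\]
It follows that $|z_x|<1$ for $m+2\le x\le n/2$. Since
$\beta_{n-x}=\beta_x$, the minimum is $\beta_m$, and
$\ex(n,k)=B(n,k)+1$.
\end{proof}

\setcounter{section}{0}\refstepcounter{section}\label{sec:introduction-example}

\end{document}
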